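\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\dk}{\delta\kappa}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On linearised uniqueness in nonlinear imaging\\ with fractional damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaltenbacher and Rundell showed that for the fractionally damped Westervelt
equation, the map from the nonlinearity coefficient $\kappa(x)$ to a time trace
of the pressure has an injective linearisation at $\kappa=0$. Their argument
rests on an analysis of the poles and residues of the relaxation functions.
We give a simpler proof, in which one application of Cauchy's theorem replaces
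this analysis for both of their damping models. Their hypothesis on the
excitation at the poles turns out to be superfluous. The limiting case of
integer order in time, where different modes can share a pole, is also covered.
\end{abstract}

{\small
\noindent{\bf Keywords:} Westervelt equation, fractional damping, linearised uniqueness.

\noindent{\bf AMS classification:} 35R30, 35R11, 35L05.}

\section{Introduction}\label{sec:intro}

In nonlinearity parameter imaging one seeks the coefficient $\kappa(x)$ in the
Westervelt equation
\begin{equation}\label{eqn:West}
u_{tt}+c^2\A u+Du=\kappa(x)(u^2)_{tt}+r\quad\mbox{in }\Omega\times(0,\infty),
\end{equation}
where the pressure $u$ starts from rest, $\A$ is a weighted negative Laplacian,
$D$ models attenuation and $r$ is a known excitation. The data are the values
\begin{equation}\label{eqn:obs}
F(\kappa)=\big(u(x,t)\big)_{x\in\Sigma,\;t>0}
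\end{equation}
on a set $\Sigma\subseteq\overline\Omega$, which can be as small as one point.

Kaltenbacher and Rundell \cite[Theorem 4.1]{KR} proved that $F'(0)$ is injective
for two families of fractional operators $D$, extending their result for
classical strong damping \cite{KRclassical}. They expand the Laplace transformed
data in relaxation functions $1/\omega_m(s)$, one for each eigenvalue of $\A$.
For the first family they count the poles of $1/\omega_m$ by Rouch\'e's theorem,
following \cite{KRpat}. They observe that this count does not carry over to the
second family \cite[Section 5.1]{KR}. They then show that different eigenvalues
have different poles, and take residues. This last step requires the transform
of the time factor of the source to be defined and nonzero at the poles.
The later papers \cite{KRdamping,KRboth} also proceed by poles and residues.
Elsewhere, the zeros of such functions $\omega_m$ have been found by a
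computation in polar coordinates \cite{Naber}, or by the argument principle
\cite{AJOPZ}, where the sign of the imaginary part on the branch cut is one of
the ingredients.

We keep the expansion of \cite{KR} and the idea of telling modes apart by their
singularities, but need much less information. If mode $m$ contributed to
vanishing data, then $1/\omega_m$ would be holomorphic in the upper half plane,
and so its integral over the real line would be zero. But the imaginary part of
this integral is visibly negative. This argument, Lemma~\ref{lem:frac} below,
handles both families at once whenever the damping is fractional in time.
The number, location, multiplicities and residues of the poles play no role in it.

Two devices are borrowed. Contradicting Cauchy's theorem by an integral with a
sign is the idea of the proofs of the fundamental theorem of algebra by Ankeny
\cite{Ankeny} and Boas \cite{Boas}. Cancelling the time factor on a real interval
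is known from inverse source problems for fractional diffusion, see Kian,
Soccorsi, Xue and Yamamoto \cite[Section 3.1]{KSXY}. So is the change of variable
that we use for one of the integer order cases.

Section~\ref{sec:imaging} lists the models and assumptions.
Section~\ref{sec:forward} justifies the series for the transformed data, which
is used formally in \cite{KR}. The injectivity proof is in
Section~\ref{sec:inj}. No result of \cite{KR} is used.

\section{The Imaging Problem}\label{sec:imaging}

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded smooth domain and
$\A=-(c_0^2/c^2)\triangle$, where $c_0\in L^\infty(\Omega)$ and $c_0\ge c>0$.
We impose homogeneous Dirichlet conditions; on an interval, one end may carry a
Neumann condition instead. Then $\A$ is selfadjoint and positive definite with
compact inverse in $L^2(\Omega)$, weighted by $c^2/c_0^2$. We write
$0<\lambda_1<\lambda_2<\dots\to\infty$ for its \emph{distinct} eigenvalues, $P_m$
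for the eigenprojections, and $\dot H^k=\mathcal D(\A^{k/2})$. The space
$\dot H^2$ embeds continuously in $C(\overline\Omega)$.

With $\partial_t^\alpha$ the Djrbashian--Caputo derivative, the damping models of
\cite{KR} are the following.
\begin{itemize}
\item Caputo--Wismer--Chen--Holm ({\sc cwch}):
\[
D=b\A^\beta\partial_t^\alpha,\qquad b\ge0,\quad \alpha,\beta\in[0,1].
\]
\item Fractional Zener ({\sc fz}):
\[
D=b_1\A\partial_t^{\alpha_1}+b_2\partial_t^{2+\alpha_2},\qquad
b_1\ge b_2c^2>0,\quad 0\le\alpha_2\le\alpha_1\le1.
\]
\end{itemize}
In both cases the symbol of $\partial_t^2+c^2\A+D$ has the form
\begin{equation}\label{eqn:omega}
\omega(\lambda,s)=as^{2+\gamma}+s^2+b\lambda^\beta s^\alpha+c^2\lambda,
\qquad a,b\ge0,\quad\alpha,\beta,\gamma\in[0,1].
\end{equation}
Here $a=0$ for {\sc cwch}, and
$(a,\gamma,b,\alpha,\beta)=(b_2,\alpha_2,b_1,\alpha_1,1)$ for {\sc fz}.
We abbreviate $\omega_m(s)=\omega(\lambda_m,s)$. Powers of $s$ are principal
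values on the slit plane $S=\mathbb C\setminus(-\infty,0]$.

As in \cite{KR}, the excitation is chosen so that the solution of
\eqref{eqn:West} for $\kappa=0$ is a product $f(x)\chi(t)$. Then
$F'(0)\dk$ is the trace on $\Sigma$ of the solution $z$ of
\begin{equation}\label{eqn:z}
z_{tt}+c^2\A z+Dz=q(x)\psi(t),\qquad q=\dk\,f^2,\quad\psi=(\chi^2)'',
\end{equation}
with zero initial data. We make two assumptions.
\begin{itemize}
\item[(A1)] $f\in\dot H^2$ is nonzero almost everywhere, $\psi$ is not the zero
function, and $e^{-\sigma t}\psi\in L^1(0,\infty)$ for some $\sigma\ge1$.
\item[(A2)] No eigenfunction of $\A$ vanishes identically on $\Sigma$.
\end{itemize}
Condition (A2) restates the full rank condition of \cite[Theorem 4.1]{KR}.
The existence of the Laplace transform $\hat\psi$, and the availability of data
for all $t>0$, are implicit there, since the data are Laplace transformed.
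(An arbitrary finite time would not do: for $D=0$ the speed of propagation is
finite.) We do not assume the further hypothesis of \cite{KR} that
$\hat\psi\neq0$ at the poles.

\section{Analysis of the forward problem}\label{sec:forward}

On each eigenspace, \eqref{eqn:z} is a linear fractional {\sc ode} with constant
coefficients and zero initial data. Its solution is therefore given by
\begin{equation}\label{eqn:zhat}
\hat z(s)=\hat\psi(s)\sum_{m}\frac{P_mq}{\omega_m(s)}.
\end{equation}
The only purpose of this section is to check that \eqref{eqn:zhat} can be
evaluated at a point, for any $q\in L^2(\Omega)$. This follows from the bound
\begin{equation}\label{eqn:lower}
|\omega(\lambda,s)|\ge c^2\lambda/|s|\qquad\mbox{for }\Re s\ge1 .
\end{equation}
To see \eqref{eqn:lower}, write $\omega=s^2M+N$ with $M=1+as^\gamma$ and
$N=c^2\lambda+b\lambda^\beta s^\alpha$. By conjugation we may assume
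$\theta=\arg s\in[0,\pi/2)$. Then $0\le\arg M\le\arg N\le\theta$. For {\sc cwch}
this is clear, as $M=1$. For {\sc fz} it holds because
$\arg(1+\rho e^{i\varphi})$ is nondecreasing in $\rho\ge0$ and in
$\varphi\in[0,\pi/2]$, while $b_2|s|^{\alpha_2}\le(b_1/c^2)|s|^{\alpha_1}$ and
$\alpha_2\theta\le\alpha_1\theta$. Hence $\arg(N/(sM))\in[-\theta,0]$, and
\[
|\omega|\ge|sM|\,\Re\Big(s+\frac{N}{sM}\Big)\ge|N|\cos\theta\ge c^2\lambda/|s| .
\]

Thus $s^{-2}\hat z(s)$ is a holomorphic $\dot H^2$-valued function on
$\Re s>\sigma$ whose norm is at most $C/|s|$. Its $L^2$ norms on vertical lines
are uniformly bounded, so by the Paley--Wiener theorem \cite[Section 1.8]{ABHN}
it is the transform of a function $Z$ with
$e^{-\sigma t}Z\in L^2(0,\infty;\dot H^2)$. This function is the second
primitive $Z(t)=\int_0^t(t-\tau)z(\tau)\,d\tau$. We read $F'(0)\dk=0$ as
$Z(x,\cdot)=0$ for all $x\in\Sigma$. This is the same as $z(x,\cdot)=0$
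whenever $z\in L^1(0,T;\dot H^2)$ for all finite $T$, as is the case for the
solutions considered in \cite{KR}.

Finally, the orthogonal series $\A^{-1}q=\sum_m P_mq/\lambda_m$ converges
unconditionally in $\dot H^2$, hence absolutely at each point. The same applies
to $\A^{-1/2}q$ if $q\in\dot H^1$. We have obtained the following.

\begin{proposition}\label{prop:forward}
Let $q\in L^2(\Omega)$, $x\in\overline\Omega$ and $g_m=(P_mq)(x)$. Then
\[
\sum_m\frac{|g_m|}{\lambda_m}<\infty\qquad\mbox{and}\qquad
\hat Z(x,s)=\frac{\hat\psi(s)}{s^2}\sum_m\frac{g_m}{\omega_m(s)}
\quad\mbox{for }s>\sigma .
\]
If $q\in\dot H^1$, then also $g_m/\sqrt{\lambda_m}\to0$.
\end{proposition}

\section{Injectivity of the linearised forward operator}\label{sec:inj}

Suppose that $F'(0)\dk=0$. Fix $x\in\Sigma$ and put $g_m=(P_mq)(x)$.
The function $\hat\psi$ is analytic and not identically zero, so it has no zeros
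on some open interval $I\subset(\sigma,\infty)$. Proposition~\ref{prop:forward}
then gives
\begin{equation}\label{eqn:sum}
\sum_m\frac{g_m}{\omega_m(s)}=0\quad\mbox{for }s\in I,\qquad\qquad
\sum_m\frac{|g_m|}{\lambda_m}<\infty .
\end{equation}
The excitation has now dropped out, and it remains to show that all $g_m$ vanish.

\subsection{Fractional order in time}

We call the damping \emph{fractional in time} if \eqref{eqn:omega} contains a
noninteger power of $s$, that is, if $a\sin\gamma\pi+b\sin\alpha\pi>0$.
This includes {\sc cwch} with $b>0$, $0<\alpha<1$, and {\sc fz} with
$0<\alpha_2<1$.

\begin{lemma}\label{lem:frac}
Assume \eqref{eqn:sum}. If $g_m\ne0$, then $\omega_m$ has no zeros in $S$.
If the damping is fractional in time, then all $g_m$ vanish.
\end{lemma}

\begin{proof}
For $s\in S$ we have $|\arg s^\alpha|<\pi$, so a function $c^2+b's^\alpha$ with
$b'\ge0$ has no zeros in $S$. Both
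\[
\lim_{j\to\infty}\frac{\omega_j}{\lambda_j}\qquad\mbox{and}\qquad
\frac{\omega_j-\omega_m}{\lambda_j-\lambda_m}\quad(j\ne m)
\]
are of this form, and the limit is locally uniform. The first fact shows that on
each compact subset of $S$ a tail of the series in \eqref{eqn:sum} converges
uniformly. The sum is therefore meromorphic in $S$, and so vanishes identically.
The second fact shows that at a zero of $\omega_m$ in $S$ every term with $j\ne m$
is holomorphic. Then $g_m/\omega_m$ is holomorphic there too, so $g_m=0$.

Now let the damping be fractional in time and suppose $g_m\neq0$. The boundary
values of $\omega_m$ from the upper half plane are positive on $[0,\infty)$, and
satisfy
\[
\Im\omega_m(-\rho)=a\rho^{2+\gamma}\sin\gamma\pi
+b\lambda_m^\beta\rho^\alpha\sin\alpha\pi>0\qquad\mbox{for }\rho>0 .
\]
So $1/\omega_m$ is holomorphic in the upper half plane, continuous on its
closure, and $O(|s|^{-2})$ at infinity. Cauchy's theorem gives the contradiction
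\[
0=\Im\int_{-\infty}^{\infty}\frac{ds}{\omega_m(s)}
=-\int_0^\infty\frac{\Im\omega_m(-\rho)}{|\omega_m(-\rho)|^2}\,d\rho<0 .\qedhere
\]
\end{proof}

\subsection{Integer order in time}

This subsection is needed only for the endpoint values of the parameters, where
$\omega_m$ is a polynomial. All of its zeros may then lie on the negative axis,
and they can be shared. For {\sc cwch} with $\alpha=1$, $\beta=\frac12$, $b=3$
and $c^2=2$ we have
\[
\omega(\lambda,s)=(s+\sqrt\lambda)(s+2\sqrt\lambda),
\]
which vanishes at $s=-2$ both for $\lambda=1$ and for $\lambda=4$. So the
distinctness of poles asserted in \cite[Lemma 4.1]{KR} does not extend to this
endpoint. The conclusion we need nevertheless holds. One range calls for
slightly more regularity, namely
\begin{equation}\label{eqn:range}
\mbox{{\sc cwch} with }\ b>0,\quad\alpha=1,\quad\tfrac12<\beta<1 .
\end{equation}

\begin{lemma}\label{lem:int}
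Assume \eqref{eqn:sum}, and in case \eqref{eqn:range} also
$g_m/\sqrt{\lambda_m}\to0$. If the damping is not fractional in time, then all
$g_m$ vanish.
\end{lemma}

\begin{proof}
If $\beta=1$, which includes {\sc fz}, then
\[
\omega_m(s)=(c^2+bs^\alpha)\big(\lambda_m+\mu(s)\big),\qquad
\mu(s)=\frac{s^2(1+as^\gamma)}{c^2+bs^\alpha},
\]
and $\mu$ is continuous and strictly increasing on $I$. The function
$\zeta\mapsto\sum_m g_m/(\lambda_m+\zeta)$ is meromorphic in $\mathbb C$ and
vanishes on the interval $\mu(I)$. So its residues $g_m$ are zero.

There remains {\sc cwch} with $\beta<1$. If $b=0$ or $\alpha=0$, each $\omega_m$
has purely imaginary zeros and the first part of Lemma~\ref{lem:frac} applies.
So let $b>0$ and $\alpha=1$, and suppose that $J=\{m:g_m\ne0\}$ is nonempty.
For $m\in J$, Lemma~\ref{lem:frac} shows that the zeros of the quadratic
$\omega_m$ are negative. We can write them as $-r_m^\pm$, where
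\[
r_m^\pm=c\sqrt{\lambda_m}\,e^{\pm\tau_m},\qquad
2c\cosh\tau_m=b\lambda_m^{\beta-1/2},\qquad\tau_m\ge0 .
\]
Since $\omega_j/\lambda_j\to c^2$ locally uniformly in $\mathbb C$, the identity
in \eqref{eqn:sum} extends meromorphically to all of $\mathbb C$. Hence every zero
of $\omega_m$, $m\in J$, is also a zero of some other $\omega_j$, $j\in J$.

If $\beta\le\frac12$, then $r_m^-$ is strictly increasing in $m\in J$. For
$m=\min J$ the zero $-r_m^-$ is then not shared, a contradiction.

If $\beta>\frac12$, then $\tau_m$ and $r_m^+$ are strictly increasing in $m\in J$.
An index $j\in J$ that shares the zero $-r_m^+$ must then satisfy $j>m$ and
$r_m^+=r_j^-<r_j^+$. There is only one such $j$, because
$\lambda\mapsto\omega(\lambda,-r_m^+)$ is strictly convex and so has at most two
zeros. The pole of $g_m/\omega_m$ at $-r_m^+$ is thus cancelled by the simple pole
of $g_j/\omega_j$, which means that $\tau_m>0$ and
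\[
\frac{g_m}{r_m^+-r_m^-}=\frac{g_j}{r_j^+-r_j^-}.
\]
Repeating this step, we find that $g_j/(\sqrt{\lambda_j}\sinh\tau_j)$ takes the
same nonzero value for infinitely many $j\in J$. As $\tau_j$ is increasing, this
contradicts $g_j/\sqrt{\lambda_j}\to0$.
\end{proof}

We return to the inverse problem. Since $f\in\dot H^2$ is bounded,
$q=\dk\,f^2$ lies in $L^2(\Omega)$ if $\dk\in L^2(\Omega)$, and in $\dot H^1$ if
$\dk\in W^{1,\infty}(\Omega)$. In the second case
Proposition~\ref{prop:forward} supplies the extra hypothesis of
Lemma~\ref{lem:int}. The two lemmas give $(P_mq)(x)=0$ for all $m$ and all
$x\in\Sigma$. By (A2), $P_mq=0$ for all $m$. Hence $\dk\,f^2=0$, and $\dk=0$
by (A1). This proves the theorem.

\begin{theorem}\label{th:main}
Let $D$ be of {\sc cwch} or {\sc fz} type, and assume {\rm(A1)} and {\rm(A2)}.
Then $F'(0)$ is injective on $W^{1,\infty}(\Omega)$. Outside the range
\eqref{eqn:range} it is injective on all of $L^2(\Omega)$.
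\end{theorem}

In \cite[Section 3]{KR} the derivative is defined for
$\dk\in W^{1,\infty}(\Omega)$ in the {\sc cwch} case, and for $\dk\in L^3(\Omega)$
or $L^\infty(\Omega)$ in the {\sc fz} case. Theorem~\ref{th:main} therefore
contains \cite[Theorem 4.1]{KR}. On an interval with a Neumann end $x_0$,
condition (A2) holds for $\Sigma=\{x_0\}$, since an eigenfunction cannot have zero
Cauchy data. A single time trace then determines $\dk$ for every excitation that
satisfies (A1).

\end{document}
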